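# The zeta-function of a polynomial at infinity via a triangulation of its graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusein-Zade, Luengo and Melle-Hernández expressed the zeta-function at infinity of a complex polynomial through zeta-functions of meromorphic germs. We prove their formula by inclusion–exclusion over the open stars of one triangulation. A covering by two sets then gives their formula for Yomdin-at-infinity polynomials. The arguments use no resolutions, Newton diagrams or sheaves.

## §1. Introduction

The idea of this note is to replace a monodromy transformation by the deck transformation of an infinite cyclic covering. A monodromy has to be specially constructed if it is to preserve given pieces of a fibre, whereas a deck transformation preserves the preimage of every subset.

Let $P:\mathbb C^{n+1}\to\mathbb C$ be a polynomial of degree $d\ge1$. For large $|c|$, the level sets $\{P=c\}$ form a locally trivial fibration. Let $h$ be its monodromy along the loop $c\exp(2\pi i\theta)$, $0\le\theta\le1$.

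**Definition.** The *zeta-function of $P$ at infinity* is
$$\zeta_P(t)=\prod_{q\ge0}\det\big(\mathrm{id}-t\,h_*\mid H_q(\{P=c\};\mathbb C)\big)^{(-1)^q}.$$

Its degree is the Euler characteristic $\chi_P$ of the fibre. Zeta-functions of other monodromies are defined in the same way.

We prove Theorems 1, 3 and 4 of [8], keeping their numbers. The original proof of Theorems 1 and 4 follows [6] (see also [9, §2]). It uses a resolution, a stratification of the resolution map, and local and global versions of A'Campo's formula [1]. Formulae of this kind can also be derived from the theory of nearby cycles ([3, pp. 170–173], [14, Proposition 2.9], [18]). That derivation rests on the constructibility of nearby cycles, the description of their stalks, their compatibility with proper direct images, and the Euler integral formula for constructible complexes. Theorem 3 was deduced in [8] by a further partial resolution and a Varchenko type formula. Its case $k=1$ is due to García López and Némethi [4].

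The existence of the fibrations named in the statements is taken as known. Apart from it and elementary algebraic topology, our proof of Theorems 1 and 4 uses two facts of real geometry.

**(T)** [13] Given finitely many semi-analytic subsets of a compact real analytic manifold, there is a finite triangulation of the manifold in which each of them is a union of open simplices.

**(H)** [10] Given a continuous semi-algebraic map $E\to\mathbb R^l$, there is a finite semi-algebraic partition of $\mathbb R^l$ such that the map is a trivial fibration, possibly with empty fibre, over each piece.

*Remark 1.* The use of infinite cyclic coverings goes back to Milnor [15]; for neighbourhoods of normal crossing divisors see [5]. The limits $\mathcal H_A$ below are an elementary form of Deligne's nearby cycles, and open stars are the standard tool for sheaves on a simplicial complex [11, §8.1]. The simplification comes from triangulating the graph of $P$ at the outset, after which the theorems on nearby cycles listed above are not needed.

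## §2. From meromorphic germs to the polynomial

Let $x$ be a point of the hyperplane at infinity $\mathbb{CP}^n_\infty\subset\mathbb{CP}^{n+1}$. Take affine coordinates $(u,y)$ centred at $x$, with $\mathbb{CP}^n_\infty=\{u=0\}$. Then $P=F(u,y)/u^d$ for a polynomial $F$. If $F(x)=0$, the Milnor fibres of this germ [7] are the sets
$$\{\|(u,y)\|\le e_1,\quad \|(F,u^d)\|\le e_2,\quad u\ne0,\quad P=c\},\qquad 1\gg e_1\gg e_2>0.$$
Here and below, $\gg$ means that each number is small enough in terms of the preceding ones. These sets form locally trivial fibrations over punctured neighbourhoods of $c=\infty$ and $c=0$. Denote the corresponding zeta-functions by $\zeta^\infty_{P,x}$ and $\zeta^0_{P,x}$. If $F(x)\ne0$, the second inequality is dropped, which gives $\zeta^\infty_{P,x}=1-t^d$ and $\zeta^0_{P,x}=1$.

The Euler characteristic of a semi-analytic set $\Xi\subset\mathbb{CP}^n_\infty$ is the additive one [19]: $\chi(\Xi)=\sum(-1)^{\dim\sigma}$, summed over the open simplices $\sigma\subset\Xi$ of a triangulation as in (T). For complex algebraic varieties it equals the usual one.

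**Theorem 1.** *Let $\mathcal S$ be a finite partition of $\mathbb{CP}^n_\infty$ into semi-analytic sets such that $\zeta^\infty_{P,x}$ has a constant value $\zeta^\infty_\Xi$ on each $\Xi\in\mathcal S$. Then*
$$\zeta_P(t)=\prod_{\Xi\in\mathcal S}\zeta^\infty_\Xi(t)^{\chi(\Xi)},\qquad \chi_P=\sum_{\Xi\in\mathcal S}\chi(\Xi)\deg\zeta^\infty_\Xi .$$

For a space $Y$ with a continuous function $\varphi:Y\to\mathbb C^*$, put
$$\widetilde Y=\{(p,w)\in Y\times\mathbb C:\varphi(p)=\exp(2\pi iw)\},\qquad \tau(p,w)=(p,w-1).$$
Let $\mathcal H(Y)$ be the graded space $H^*(\widetilde Y;\mathbb C)$ with the operator $\tau^*$. When its total dimension is finite, define
$$Z(Y)=\prod_q\det\big(\mathrm{id}-t\,\tau^*\mid \mathcal H^q(Y)\big)^{(-1)^q}.$$
An inclusion $Y'\subset Y$ which is a homotopy equivalence induces an isomorphism on $\mathcal H$.

Suppose that $\varphi$ is a locally trivial fibration over $\{|c|\in I\}$, where $I\subset(0,\infty)$ is an interval or a point. Then $\widetilde Y$ is fibred over a convex set of values of $w$. So it is homotopy equivalent to the fibre, and $\tau$ corresponds to the monodromy. Hence in this case $Z(Y)$ is the zeta-function of the monodromy.

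**Lemma 1.** *Let $Y=Y_1\cup\dots\cup Y_l$ be an open covering. Suppose that $Z$ is defined for all the sets $Y_J=\bigcap_{j\in J}Y_j$, $J\neq\emptyset$. Then it is defined for $Y$, and*
$$Z(Y)=\prod_{J\ne\emptyset}Z(Y_J)^{(-1)^{|J|-1}}.$$

*Proof.* For $l=2$, the Mayer–Vietoris sequence of $\widetilde Y_1,\widetilde Y_2$ commutes with $\tau^*$, and the alternating product of the determinants $\det(\mathrm{id}-t\tau^*)$ along an exact sequence is $1$. The general case follows by induction, applied to the sets $Y_j$ and to the sets $Y_j\cap Y_l$, $j<l$. ∎

Now consider the graph
$$X=\{(z,c):z\in\mathbb C^{n+1},\ c=P(z)\ne0\}\subset M=\mathbb{CP}^{n+1}\times\mathbb{CP}^1$$
with the function $\varphi=c$. For a compact set $A\subset M$, put
$$\mathcal H_A=\varinjlim_N\mathcal H(N\cap X),$$
where $N$ runs over the neighbourhoods of $A$ in $M$. Let $Z_A$ be the zeta-function of $\tau^*$ on $\mathcal H_A$, when this space is finite-dimensional.

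We say that $N$ *computes* $\mathcal H_A$ if the map $\mathcal H(N\cap X)\to\mathcal H_A$ is an isomorphism. This holds whenever $N$ is the first term of a decreasing base of neighbourhoods in which all inclusions induce isomorphisms. The next two lemmas show that both Milnor tubes and open stars have this property.

**Lemma 2.** *Let $\rho_1,\dots,\rho_l\ge0$ be continuous semi-algebraic functions on a compact semi-algebraic neighbourhood of $A$, with common zero set $A$. For $1\gg e_1\gg\dots\gg e_l>0$, the set $N(e)=\{\rho_1\le e_1,\dots,\rho_l\le e_l\}$ computes $\mathcal H_A$.*

*Proof.* Apply (H) to the $l$ projections
$$\{(p,e):p\in N(e)\cap X,\ \rho_i(p)=e_i\}\to\mathbb R^l,\qquad (p,e)\mapsto e.$$
Let $D$ be the product of the non-zero polynomials defining the pieces of these partitions. Consider
$$\Omega=\{0<e_1\le\kappa,\quad 0<e_{i+1}\le e_i^{\,1+\deg D}\ \ (1\le i<l)\},\qquad\kappa<1.$$
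Take the monomial of $D$ with the least exponent of $e_l$, then with the least exponent of $e_{l-1}$, and so on. On $\Omega$, the ratio of any other monomial of $D$ to this one is at most $e_1$. So for small $\kappa$ the polynomial $D$ has no zeros in $\Omega$, and all $l$ projections are trivial over every segment in $\Omega$.

Let $[e',e]\subset\Omega$ be a segment parallel to the $i$-th axis, with $e'_i<e_i$. Triviality of the $i$-th projection says that the part $\{\rho_i\ge e_i'\}$ of $N(e)\cap X$ is a cylinder over the part $\{\rho_i=e_i'\}$. Hence $N(e)\cap X$ deformation retracts onto $N(e')\cap X$.

From $e\in\Omega$ one can reach any coordinatewise smaller $e'\in\Omega$ along such segments: decrease $e_l$ first, then $e_{l-1}$, and so on. By compactness, the sets $N(e')$ form a base of neighbourhoods of $A$. ∎

Let $\bullet$ be $\infty$ or $0$. Apply Lemma 2 to the point $(x,\bullet)$ and the functions $\|(u,y)\|$, $\|(F,u^d)\|$, and $1/|c|$ or $|c|$ respectively. Omit the second function if $F(x)\neq0$. Then $N(e)\cap X$ is the total space of the Milnor fibration, so
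$$Z_{(x,\bullet)}=\zeta^\bullet_{P,x}.\tag{1}$$
Next apply it to $\mathbb{CP}^n_\infty\times\{\infty\}$ and the functions $1/\|z\|$, $1/|c|$. Since $P$ is bounded on balls, for $e_2\ll e_1$ the set $N(e)\cap X$ is the whole of $\{|P|\ge1/e_2\}$. Thus
$$Z_{\mathbb{CP}^n_\infty\times\{\infty\}}=\zeta_P.\tag{2}$$

For an open simplex $\sigma$ of a triangulation, the *open star* $\operatorname{St}\sigma$ is the union of the open simplices whose closures contain $\sigma$. A subcomplex $L$ is *full* if it contains every simplex whose vertices all lie in $L$. We write $\operatorname{St}L$ for the union of the open stars of its vertices.

**Lemma 3.** *Let $M$ be triangulated so that $X$ is a union of open simplices. Then $\operatorname{St}\sigma$ computes $\mathcal H_\xi$ for every point $\xi\in\sigma$, and $\operatorname{St}L$ computes $\mathcal H_L$ for every full subcomplex $L$.*

*Proof.* Let $(N,A)$ be $(\operatorname{St}\sigma,\{\xi\})$ or $(\operatorname{St}L,L)$. Using barycentric coordinates $p_v$, define $\pi:N\to A$ by
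$$\pi(p)=\xi\qquad\text{or}\qquad \pi(p)=\sum_{v\in L}p_v\,v\Big/\sum_{v\in L}p_v$$
respectively. For $0<\lambda\le1$, the map $f_\lambda(p)=\lambda p+(1-\lambda)\pi(p)$ is a homeomorphism of $N$ onto an open set $N_\lambda$. In the first case $N_\lambda$ is given by $p_v>(1-\lambda)\xi_v$ for all vertices $v$ of $\sigma$. In the second it is given by $\sum_{v\in L}p_v>1-\lambda$. These sets form a base of neighbourhoods of $A$.

The points $p$ and $f_\lambda(p)$ lie in the same open simplex. So $f_\lambda$ maps $N\cap X$ homeomorphically onto $N_\lambda\cap X$, and as a self-map of $N\cap X$ it is homotopic to $f_1=\mathrm{id}$. Hence the inclusion $N_\lambda\cap X\subset N\cap X$ is a homotopy equivalence. ∎

*Proof of Theorem 1.* Put $\bullet=\infty$. By (T), triangulate $M$ so that $X$ and all the sets $\Xi\times\{\bullet\}$ are unions of open simplices. The closed set $L=\mathbb{CP}^n_\infty\times\{\bullet\}$ is then a subcomplex. After a barycentric subdivision it is full.

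Cover $\operatorname{St}L$ by the stars of the vertices of $L$. The stars of distinct vertices $v_0,\dots,v_j$ meet only if these vertices span a simplex $\sigma$. In that case $\sigma\subset L$ and the intersection is $\operatorname{St}\sigma$. By Lemma 3 and (1), $Z(X\cap\operatorname{St}\sigma)=\zeta^\bullet_\Xi$ whenever $\sigma\subset\Xi\times\{\bullet\}$. Lemmas 3 and 1 therefore give
$$Z_L=Z(X\cap\operatorname{St}L)=\prod_{\sigma\subset L}Z(X\cap\operatorname{St}\sigma)^{(-1)^{\dim\sigma}}=\prod_{\Xi\in\mathcal S}(\zeta^\bullet_\Xi)^{\chi(\Xi)}.\tag{3}$$
By (2), the left side is $\zeta_P$. Taking degrees gives the formula for $\chi_P$. ∎

## §3. Example: Yomdin-at-infinity polynomials

### 3.1. A local formula

Let $g:(\mathbb C^n,0)\to(\mathbb C,0)$ be a holomorphic germ with at most an isolated critical point. We use the following classical facts ([16], [2, Ch. 3]). For $1\gg\varepsilon\gg\delta>0$:

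- the set $\{\|y\|\le\varepsilon,\ |g(y)|\le\delta\}$ is contractible;
- away from $g^{-1}(0)$, the function $g$ fibres this set over the punctured disc (the Milnor fibration);
- the inclusion of a Milnor fibre taken in a smaller ball is a homotopy equivalence.

Let $h_g$ be the monodromy of $g$, and let $\zeta_g^k$ be the zeta-function of $h_g^k$. The eigenvalues of $h_g$ are roots of unity [12], and its characteristic polynomials are real. So $\zeta^k_g$ is also the zeta-function of $h_g^{-k}$.

The next statement is formula (3) of [8]. We prove it by regarding $P$ as a function of the pair $(u,g)$, a viewpoint familiar from Némethi's work on composed singularities [17].

**Theorem 2.** *Let $0<k<d$ and $m=d-k$. Suppose that, in local analytic coordinates $(u,y)$ at $x$ with $\mathbb{CP}^n_\infty=\{u=0\}$, the function $P$ equals $(g(y)+u^k)/u^d$ times a holomorphic unit. Then*
$$\zeta^\infty_{P,x}(t)=\frac{1-t^m}{\zeta_g^k(t^m)}.$$

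*Proof.* By (1), we have to find the limit of $\mathcal H(W\cap\{u\ne0,\ |P|\ge R\})$ as the neighbourhood $W$ of $x$ shrinks and $R\to\infty$. Multiplying $P$ by a unit $\exp(2\pi i\psi)$ gives a second system of sets, and each system is cofinal in the other. The shift $w\mapsto w+\psi$ identifies the coverings. So we may take the unit to be $1$.

We use the cofinal family
$$T=\{\|y\|\le\varepsilon,\ \ |g(y)|\le\eta^k,\ \ 0<|u|\le\eta,\ \ |P|\ge\tfrac12\eta^{-m}\},\qquad 1\gg\varepsilon\gg\eta>0.$$
Put $a=g(y)/u^k$. Then $P=(1+a)u^{-m}$ and
$$T=\{\|y\|\le\varepsilon,\ \ 0<|u|\le\eta\,r(a)\},\qquad r(a)=\min\{1,\ |a|^{-1/k},\ |2+2a|^{1/m}\}.$$
Thus $a\ne-1$ on $T$, and $r(a)=1$ for $|a|\le\frac12$. The part $\{a\ne0\}$ of $T$ is the pull-back of the Milnor fibration of $g$ under $(a,u)\mapsto au^k$. It is therefore a fibre bundle over
$$\{(a,u):a\ne0,-1,\ \ 0<|u|\le\eta\,r(a)\}\cong(\mathbb C\setminus\{0,-1\})\times(\text{punctured disc}).$$
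In particular, deformation retractions in the variable $a\neq0,-1$ lift to it.

Write $T_S=T\cap\{a\in S\}$. Cover $\mathbb C\setminus\{-1\}$ by the slit plane $U=\mathbb C\setminus(-\infty,-1]$ and the half-plane $V=\{\operatorname{Re}a<-1\}$. Their intersection consists of two disjoint open quadrants.

The radial retraction of $U$ onto $\{|a|\le\frac12\}$ deforms $T_U$ onto
$$\{\|y\|\le\varepsilon,\ \ 0<|u|\le\eta,\ \ |g(y)|\le\tfrac12|u|^k\}.$$
Increasing $|u|$ deforms this set onto the product of the circle $|u|=\eta$ and the contractible set $\{\|y\|\le\varepsilon,\ |g|\le\frac12\eta^k\}$. So the inclusion of the punctured disc $\{y=0,\ 0<|u|\le\eta\}$ in $T_U$ is a homotopy equivalence. On this disc $P=u^{-m}$, whence $Z(T_U)=1-t^m$.

Let $S$ be $V$ or one of the two quadrants. Since $S$ is convex, $T_S$ deformation retracts onto its part over a circle $\{a=\mathrm{const},\ |u|=\mathrm{const}\}$. Over this circle we have a bundle of Milnor fibres of $g$ with monodromy $h_g^k$, and $P=\mathrm{const}\cdot u^{-m}$. So a fibre of $P$ consists of $m$ Milnor fibres of $g$. The monodromy of $P$ permutes them cyclically, and its $m$-th power acts on each as $h_g^{-k}$. Hence $Z(T_S)=\zeta_g^k(t^m)$.

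Lemma 1 now gives
$$Z(T)=\frac{Z(T_U)\,Z(T_V)}{Z(T_{U\cap V})}=\frac{(1-t^m)\,\zeta_g^k(t^m)}{\zeta_g^k(t^m)^2}.$$

It remains to pass to the limit. Let $T'\subset T$ correspond to smaller admissible $\varepsilon,\eta$. The inclusion $T'_U\subset T_U$ is a homotopy equivalence, as the punctured discs show. Each inclusion $T'_S\subset T_S$ is a map of bundles which is a homotopy equivalence on bases and on fibres. By the Mayer–Vietoris sequence and the five lemma, $\mathcal H(T)\to\mathcal H(T')$ is an isomorphism. Thus $\zeta^\infty_{P,x}=Z(T)$. ∎

### 3.2. The global formula

Write $P=P_d+P_{d-k}+\dots$ as a sum of homogeneous parts of decreasing degrees, with $0<k<d$. Suppose that $P$ is *Yomdin-at-infinity*: $P_{d-k}$ vanishes at no singular or non-reduced point of the hypersurface $\{P_d=0\}\subset\mathbb{CP}^n_\infty$. There are then finitely many such points $Q_1,\dots,Q_s$. Let $g_i$ be the equation of the hypersurface in an affine chart centred at $Q_i$, and let $\mu(g_i)$ be its Milnor number.

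There are three kinds of points $x\in\mathbb{CP}^n_\infty$. At each of them write $P=F/u^d$ as in §2.

1. On $\Xi^n=\mathbb{CP}^n_\infty\setminus\{P_d=0\}$ we have $F(x)\ne0$, so $\zeta^\infty_{P,x}=1-t^d$.

2. At a smooth point of $\{P_d=0\}$, the functions $u$ and $y_1=F-u^k$ are part of a coordinate system. Theorem 2 applies with $g=y_1$ and $\zeta_g^k=1-t$. It gives $\zeta^\infty_{P,x}=1$.

3. At $Q_i$ we have $F=g_i(y)+u^kb(u,y)$ with $b(0)\ne0$. In the coordinates $(v,y)$, where $v=ub^{1/k}$, this reads $P=b^{d/k}(g_i(y)+v^k)/v^d$. Theorem 2 applies with $g=g_i$.

A hypersurface of degree $d$ in $\mathbb{CP}^n$ with isolated singularities of Milnor numbers $\mu_i$ has Euler characteristic $n+1+\frac{(1-d)^{n+1}-1}{d}+(-1)^n\sum\mu_i$ [2, Ch. 5, §4]. This determines $\chi(\Xi^n)$, and Theorem 1 yields the following.

**Theorem 3.** *If $P=P_d+P_{d-k}+\dots$ is Yomdin-at-infinity, then*
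$$\zeta_P(t)=(1-t^d)^{\chi(\Xi^n)}\,(1-t^{d-k})^s\prod_{i=1}^s\zeta^k_{g_i}(t^{d-k})^{-1},$$
*where*
$$\chi(\Xi^n)=\frac{1-(1-d)^{n+1}}d+(-1)^{n-1}\sum_{i=1}^s\mu(g_i).$$

*Remark 2.* For $k=d$ the factors involving $t^{d-k}$ degenerate and must be omitted. In that case $P$ is homogeneous up to a constant. Its monodromy generates a free action of $\mathbb Z/d$ on the fibre, with quotient $\Xi^n$, so $\zeta_P=(1-t^d)^{\chi(\Xi^n)}$.

## §4. Values atypical at infinity

Let $P$ again be arbitrary, except that $V_0=\{P=0\}$ has only isolated singular points. Choose $R$ so that all spheres $\|z\|=R'$ with $R'\ge R$ are transversal to $V_0$. For small $c\ne0$, the sets $\{P=c,\ \|z\|\ge R\}$ form a locally trivial fibration. Let $\zeta_P^0$ be the zeta-function of its monodromy around $0$.

**Theorem 4.** *Let $\mathcal S$ be a finite partition of $\mathbb{CP}^n_\infty$ into semi-analytic sets such that $\zeta^0_{P,x}$ has a constant value $\zeta^0_\Xi$ on each $\Xi\in\mathcal S$. Then, for small $c\neq0$,*
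$$\zeta^0_P(t)=\prod_{\Xi\in\mathcal S}\zeta^0_\Xi(t)^{\chi(\Xi)},\qquad \chi(\{P=c,\ \|z\|\ge R\})=\sum_{\Xi\in\mathcal S}\chi(\Xi)\deg\zeta^0_\Xi .$$

*Proof.* Apply Ehresmann's theorem to $(\|z\|,P)$ on a compact spherical shell. It shows that enlarging $R$ only removes a collar from the fibration over small $c$. So we may take $R$ as large as we wish.

Apply Lemma 2 to $L=\mathbb{CP}^n_\infty\times\{0\}$ and the functions $1/\|z\|$, $|c|$. The set $N(e)\cap X$ is $\{\|z\|\ge1/e_1,\ 0<|P|\le e_2\}$, so $Z_L=\zeta^0_P$. The derivation of (3) did not use the value of $\bullet$. With $\bullet=0$ it gives the first formula, and taking degrees gives the second. ∎

This recovers the criterion of [8]: if the product in Theorem 4 is not $1$, then $P$ restricted to $\{\|z\|\ge R\}$ is not a locally trivial fibration over any neighbourhood of $0$. Indeed, such a fibration would have trivial monodromy. Its fibre would be homotopy equivalent to the closed odd-dimensional manifold $V_0\cap\{\|z\|=R\}$, whose Euler characteristic is $0$. Hence $\zeta_P^0$ would equal $1$.
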